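\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\L}{\mathcal L}
\renewcommand{\H}{\mathcal H}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathcal N}\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}\newcommand{\bF}{\bar{\mathcal F}}
\newcommand{\D}{\mathbf D}\newcommand{\W}{\mathbf W}
\newcommand{\Dmin}{\Delta_{\min}}\newcommand{\Dmax}{\Delta_{\max}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syl}{Syl}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

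\title[Exact criteria for extensions of localities]
{Semidirect products and extensions of localities: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grazian and Henke gave a sufficient condition for a semidirect product of localities to be a locality. We give a necessary and sufficient condition, valid for arbitrary actions and for non-split extensions, and we determine all possible object sets. When the kernel is cr-complete, we also determine exactly when the fusion system of the extension is saturated, whether or not the extension is a locality. In particular, it is saturated whenever the quotient is a linking locality and the outer action has $p$-solvable image.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$. All partial groups are finite, and morphisms of fusion systems act on the right. We follow \cite{Ch,GH1} for localities and \cite{AKO} for fusion systems. We write $\W(\L)$ for the set of words in $\L$, and $\Pi\colon\D(\L)\to\L$ for the product. A locality is \emph{cr-complete} if its fusion system is saturated and all centric radical subgroups are objects. It is a \emph{linking locality} if, in addition, the normalizers of objects have characteristic $p$.

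Throughout, $(\N,\Gamma,T)$ and $(\X,\bar\Delta,\bar S)$ are localities, with fusion systems $\E$ and $\bF$.

\subsection{Previous results}
Grazian and Henke \cite[Lemmas 5.5 and 5.10]{GH1} proved that $\X\ltimes\N$ is a locality if the action preserves $\Gamma$ and
\begin{equation}\tag{$*$}\label{star}
Q\cap C_\X(\N)\in\bar\Delta\quad\text{for all }Q\in\bar\Delta .
\end{equation}
They also exhibited an interval of object sets. The other general results that I know of are the following.
\begin{itemize}
\item Oliver and Ventura \cite[\S5]{OV}, working with transporter systems, treat extensions in which $\N$ is a $p$-group. They prove saturation for \emph{admissible} extensions, meaning those in Corollary~\ref{D}(a) below.
\item Broto and Gonz\'alez \cite{BG,Go} study extensions of partial groups as fibre bundles. Gonz\'alez \cite{Go} shows that an isotypical extension of localities \emph{contains} a locality. For cr-complete $\N$ and $\X$, he proves that its fusion system is saturated if the extension is rigid and admissible in his sense.
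\item Grazian and Henke \cite{GH2}, extending work of Oliver \cite{O}, prove saturation for a locality with a cr-complete kernel. In that situation the quotient $\X$ is a group.
\end{itemize}
These results give sufficient conditions for being a locality or for saturation. We give necessary and sufficient conditions for both properties, for arbitrary $\X$.

\subsection{Extensions}
Let $\pi\colon\L\to\X$ be a homomorphism of partial groups, and denote images by bars. Call $h\in\L$ \emph{$\pi$-nuclear} if, for $g\in\{h,h^{-1}\}$ and all $v\in\D(\L)$,
\[
(\bar g)\circ\bar v\in\D(\X)\ \Longrightarrow\ (g)\circ v\in\D(\L).
\]
We call $\L$ an \emph{extension of $\X$ by $\N$} if $\ker\pi=\N$ and every $x\in\X$ has a $\pi$-nuclear preimage. The \emph{nucleus} of a partial group, called its normalizer in \cite{BG}, is
\[
\nu(\L)=\{h\in\L:(h^{\pm1})\circ v\in\D(\L)\text{ for all }v\in\D(\L)\}.
\]

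Every semidirect product $\X\ltimes\N$ is an extension, for any homomorphism $\X\to\Aut(\N)$. Indeed, by \cite[\S3]{GH1} a word $((x_1,n_1),\dots,(x_k,n_k))$ is in the domain exactly when $(x_1,\dots,x_k)\in\D(\X)$ and $(n_1^{x_2\cdots x_k},\dots,n_k)\in\D(\N)$. So $(x,1)$ is $\pi$-nuclear. The twisted products of \cite{BG,Go} are also extensions. There the second condition reads $(n_1,\Psi_{x_1}(n_2),\Psi_{x_1}\Psi_{x_2}(n_3),\dots)\in\D(\N)$, with $\Psi_x\in\Aut(\N)$, and the elements whose $\N$-coordinate lies in $\nu(\N)$ are $\pi$-nuclear.

Fix an extension $\L$. By Lemma~\ref{ext}, the group $\nu(\L)$ has a Sylow $p$-subgroup $S$ with image $\bar S$ and with $S\cap\N=T$. Fix such an $S$. In a semidirect product in which $\X$ normalizes $T$, we take $S=\bar ST$.

For $f\in\L$, let $c_f$ be the partial map $s\mapsto s^f$ with domain
\[
S_f=\{s\in S:(f^{-1},s,f)\in\D(\L),\ s^f\in S\}.
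\]
For any word $w=(f_1,\dots,f_k)$, let $c_w=c_{f_1}\cdots c_{f_k}$, with domain $S_w$. The restrictions of the maps $c_w$ form a fusion system $\F=\F_S(\L)$. Put
\begin{align*}
\Dmin(\L)&=\{P\le S: S_w\le P\text{ for some }w\in\D(\L)\},\\
\Dmax(\L)&=\{P\le S:\text{every }w\in\W(\L)\text{ with }P\le S_w\text{ lies in }\D(\L)\}.
\end{align*}
We use the same notation for $\X$ and $\N$. For a locality, these two sets are the smallest and largest possible object sets (Lemma~\ref{recog}). A set of subgroups of $S$ is \emph{$\F$-closed} if it is closed under $\F$-conjugacy and overgroups.

\subsection{New results}
For $P\le S$ and $R\in\Gamma$, define
\[
P^\circ=\bigcap\{S_u:u\in\W(\N),\ P\le S_u\},\qquad B_R=\pi(R^\circ)\le\bar S .
\]
The groups $B_R$ can be read off from one finite permutation action: $S$ acts by conjugation on the set $\N/T$ of cosets $nT$, and $R^\circ$ is the pointwise stabilizer of the fixed point set of $R$ (see Section~\ref{sA}).

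\begin{Th}\label{A}
The partial group $\L$ admits the structure of a locality at $p$ if and only if
\begin{equation}\tag{$\dagger$}\label{dag}
B_R\cap Q\in\Dmax(\X)\quad\text{for all }R\in\Gamma\text{ and }Q\in\Dmin(\X).
\end{equation}
Moreover, $(\L,\Delta,S)$ is a locality exactly when $\Delta$ is $\F$-closed and $\Dmin(\L)\subseteq\Delta\subseteq\Dmax(\L)$, and
\begin{align*}
\Dmin(\L)&=\{P\le S: R^\circ\cap\pi^{-1}(Q)\le P\text{ for some }R\in\Gamma,\ Q\in\Dmin(\X)\},\\
\Dmax(\L)&=\{P\le S:P^\circ\cap T\in\Gamma\text{ and }\bar P\in\Dmax(\X)\}.
\end{align*}
\end{Th}

Theorem~\ref{A} assumes neither a splitting nor the invariance of $T$ or $\Gamma$. Condition \eqref{star} implies \eqref{dag}. Example~\ref{two} is a semidirect product in which \eqref{dag} holds although \eqref{star} fails for \emph{every} object set of $\X$. In two basic cases the criterion involves a single subgroup.

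\begin{Cor}\label{B}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\N$ is a finite group, and $B$ is the kernel of $\bar S\to\Out(\N/O_p(\N))$.
\item[(b)] $\L=\X\ltimes\M^\Omega$ is the wreath product given by a homomorphism $\X\to\Sym(\Omega)$, the locality $\M$ is not a $p$-group, and $B$ is the kernel of $\bar S$ on $\Omega$.
\end{enumerate}
Then $\L$ is a locality if and only if $\X$ has an object set $\Delta'$ in $\bar S$ with $Q\cap B\in\Delta'$ for all $Q\in\Delta'$.
\end{Cor}

We turn to saturation. The extension induces a homomorphism
\[
\rho\colon\X\to\Out(\E)=\Aut(\E)/\Aut_\E(T),
\]
which we extend multiplicatively to all words. For $Q\le\bar S$ put
\[
G_Q=\{(c_v|_Q,\rho(v)):v\in\W(\X),\ Q\le\bar S_v,\ Qc_v=Q\}\le\Aut(Q)\times\Out(\E).
\]
Such groups occur in Gelvin's fusion action systems \cite{Ge}. Define $\iota\colon N_{\bar S}(Q)\to G_Q$ by $\iota(s)=(c_s|_Q,\rho(s))$. Then $\iota(Q)\le O_p(G_Q)$. Call $Q$ \emph{$\rho$-critical} if it is fully $\bF$-normalized and $\iota^{-1}(O_p(G_Q))=Q$.

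\begin{Th}\label{C}
Suppose that $\N$ is cr-complete. The following are equivalent.
\begin{enumerate}
\item[(i)] $\F$ is saturated.
\item[(ii)] $N_\F(T)$ is saturated.
\item[(iii)] $\bF$ is saturated, and every $\rho$-critical $Q\notin\bar\Delta$, with preimage $U$ in $S$, satisfies:
\begin{enumerate}
\item[(C1)] $\im\iota\in\Syl_p(G_Q)$;
\item[(C2)] each $g\in G_Q$ equals $(c_v|_Q,\rho(v))$ for a word $v$ such that $\bar S_v$ contains $N_g:=\{s\in N_{\bar S}(Q):\iota(s)^g\in\im\iota\}$;
\item[(C3)] each $\F$-automorphism of $U$ that is trivial on $T$ and on $U/T$ is inner.
\end{enumerate}
\end{enumerate}
If these conditions hold, then $\E\trianglelefteq\F$ and $\F/T=\bF$.
\end{Th}

Here $\L$ need not be a locality. Conditions (C1) and (C2) involve only $\X$ and $\rho$. Let $\bar S_0=\bar S\cap\ker\rho$. For saturated $\E$ this is the kernel of $\bar S\to\Out(T)$.

\begin{Cor}\label{D}
Suppose that $\N$ is cr-complete and $\bF$ is saturated. Then $\F$ is saturated in each of the following cases.
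\begin{enumerate}
\item[(a)] Every fully $\bF$-centralized $Q$ with $C_{\bar S_0}(Q)\le Q$ lies in $\bar\Delta$.
\item[(b)] $\X$ is a linking locality and $\rho(\X)$ generates a $p$-solvable group.
\item[(c)] $\X$ is a linking locality and $\bar S_0$ contains the Sylow subgroup of the layer $E(\bF)$.
\end{enumerate}
\end{Cor}

Part (a) extends the saturation theorem of \cite{OV} from $p$-groups to all cr-complete $\N$, with no rigidity hypothesis. By (b), if $\Out(\E)$ is $p$-solvable, then \emph{every} extension of a linking locality by $\N$ has a saturated fusion system. Example~\ref{bad} shows that some hypothesis is needed.

\section{Recognizing localities}

In this section $\L$ is any finite partial group. We use two standard facts about a locality $(\L,\Delta,S)$ from \cite[\S2]{Ch}. First, $w\in\D(\L)$ if and only if $S_w\in\Delta$. Second, for $P\in\Delta$ the normalizer $N_\L(P)$ is a group, and $N_S(P)$ is a Sylow $p$-subgroup of it if $P$ is fully normalized.

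We compute with symmetric simplices, following Hackney and Lynd \cite{HL}. A \emph{simplex} on a finite vertex set $I$ is a family $(f_{ij})_{i,j\in I}$ in $\L$ such that, for every walk $i_0,\dots,i_m$ in $I$, the word $(f_{i_0i_1},\dots,f_{i_{m-1}i_m})$ lies in $\D(\L)$ and has product $f_{i_0i_m}$. Vertices may be deleted or duplicated.

A word $w=(f_1,\dots,f_k)\in\D(\L)$ gives a simplex on $\{0,\dots,k\}$ with $f_{ij}=f_{i+1}\cdots f_j=f_{ji}^{-1}$ for $i\le j$. Indeed, all powers of $w\circ w^{-1}$ lie in $\D(\L)$, and the word of any walk arises from a segment of such a power by multiplying out subwords.

To \emph{attach $g$ at $i$} means to extend a simplex by a vertex $i'$ with $f_{ii'}=g$. If $v$ is the word of a walk that starts at $i$ and visits every vertex, this is possible exactly when $(g^{-1})\circ v\in\D(\L)$. So elements of $\nu(\L)$ can always be attached.

\begin{lemma}\label{nuc}
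The nucleus $\nu(\L)$ is a subgroup. It acts on $\L$ by left and right multiplication, and it acts by automorphisms through conjugation. Let $S\le\nu(\L)$.
\begin{enumerate}
\item[(a)] For $s,s'\in S$, we have $s\in S_f$ and $s^f=s'$ if and only if $sf=fs'$. Hence each $S_w$ is a subgroup, $c_w$ is an injective homomorphism with inverse $c_{w^{-1}}$, and $S_{u\circ u^{-1}\circ w}=S_u\cap S_w$.
\item[(b)] If $w=(f_1,\dots,f_k)\in\D(\L)$, then $S_w=\bigcap_iS_{f_1\cdots f_i}$, and $c_w$ is a restriction of $c_{\Pi(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g,h\in\nu(\L)$ and $v\in\D(\L)$, then $(g,h)\circ v\in\D(\L)$, so $(gh)\circ v\in\D(\L)$. The same applies to $(gh)^{-1}$. All words in $\nu(\L)$ lie in $\D(\L)$, and so do the words $(a,b,f,c,d)$ with $a,b,c,d\in\nu(\L)$. Thus $\nu(\L)$ is a subgroup with commuting left and right actions on $\L$.

Attach an element $s_i\in\nu(\L)$ at each vertex $i$ of a simplex. The new vertices span a simplex with labels $f'_{ij}=s_i^{-1}f_{ij}s_j$. Taking all $s_i$ equal shows that conjugation is an automorphism.

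(a) If $s^f=s'$, then $sf=fs'$. Conversely, suppose $sf=fs'$, and use the construction with $f_{01}=f$, $s_0=s$ and $s_1=s'$. Then $f'_{01}=f$, and the walk $1,0,0',1'$ shows that $(f^{-1},s,f)$ is defined, with product $s'$.

(b) Use the construction on the simplex of $w$, with all $s_i\in S$. The families $f$ and $f'$ agree on all edges $(i-1,i)$ if and only if they agree on all edges $(0,i)$, since either set of labels determines the simplex. Now apply (a).
\end{proof}

\begin{lemma}\label{recog}
The triple $(\L,\Delta,S)$ is a locality if and only if $S\in\Syl_p(\nu(\L))$, the set $\Delta$ is $\F_S(\L)$-closed, and $\Dmin(\L)\subseteq\Delta\subseteq\Dmax(\L)$. In that case $N_\L(S)\le\nu(\L)$, and both $\Dmin(\L)$ and $\Dmax(\L)$ are object sets.

For any fixed $S\in\Syl_p(\nu(\L))$, the partial group $\L$ admits a locality structure if and only if $\Dmin(\L)\subseteq\Dmax(\L)$.
\end{lemma}

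\begin{proof}
Suppose that $(\L,\Delta,S)$ is a locality. The inclusions hold because $w\in\D(\L)$ is equivalent to $S_w\in\Delta$. If $g\in N_\L(S)$, then $S_{(g)\circ v}=(S_v)^{g^{-1}}$ for every word $v$. Hence $N_\L(S)\le\nu(\L)$. Being a maximal $p$-subgroup, $S$ is a Sylow subgroup of $\nu(\L)$.

Conversely, assume the stated conditions. Then $S=S_\emptyset\in\Delta$, and $w\in\D(\L)$ if and only if $S_w\in\Delta$. As $\Delta$ is closed, this says that $\D(\L)=\D(\L)_\Delta$. As before, $N_\L(S)\subseteq\nu(\L)$. If $S$ were proper in a $p$-subgroup $P$, we would have $S<N_P(S)\le\nu(\L)$, which is impossible. So $(\L,\Delta,S)$ is a locality.

Both $\Dmin$ and $\Dmax$ are closed under overgroups. Let $P\le S_f$. If $P\in\Dmax$ and $P^f\le S_w$, then $(f)\circ w\in\D(\L)$, so $w\in\D(\L)$. Thus $\Dmax$ is always closed. Suppose $\Dmin\subseteq\Dmax$ and $S_w\le P$ with $w\in\D(\L)$. Then $S_w=S_{(f,f^{-1})\circ w}$, so $(f^{-1})\circ w\in\D(\L)$. Since $S_{(f^{-1})\circ w}\le P^f$, the set $\Dmin$ is closed too.

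The last assertion follows because the Sylow $p$-subgroups of $\nu(\L)$ are conjugate under automorphisms of $\L$.
\end{proof}

\section{A normal form for words in an extension}

We return to the extension $\L$. Let $\H$ be the set of $\pi$-nuclear elements, and put $K=\nu(\N)$. An element of $\H$ can be attached to a simplex whenever its image can be attached to the image simplex. In particular, this is possible when the new vertex merely duplicates an old one in the image.

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(a)] If $u\in\D(\L)$ and $w\in\W(\H)$, then each of $w\circ u$ and $u\circ w$ lies in $\D(\L)$ whenever its image lies in $\D(\X)$.
\item[(b)] $\H\cap\N=K$.
\item[(c)] $\H$ is a partial subgroup.
\item[(d)] $\nu(\L)=\H\cap\pi^{-1}(\nu(\X))$, and $1\to K\to\nu(\L)\to\nu(\X)\to1$ is exact. There is $S\in\Syl_p(\nu(\L))$ with image $\bar S$ and with $S\cap\N=T$.
\item[(e)] Every $x\in\X$ has a preimage $\hat x\in\H$ with $S_{\hat x}=S\cap\pi^{-1}(\bar S_x)$.
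\end{enumerate}
\end{lemma}

\begin{proof}
(a) Attach the letters of $w$ one at a time.

(b) Clearly $\H\cap\N\subseteq K$. Let $k\in K$, and let $i$ be a vertex of a simplex $\sigma=(f_{jl})$ of $\L$. Choose $h_j\in\H$ with image $\bar f_{ji}$, taking $h_i=1$. Attach $h_j$ at each vertex $j$. This is possible because, in the image, every new vertex $j'$ duplicates $i$.

The vertices $j'$ span a simplex of $\N$. To this simplex attach $k$ at $i'$, and then attach $h_j^{-1}$ at each $j'$. The latter is possible because the image is $\bar\sigma$ with extra copies of $i$. The vertices attached last span a copy of $\sigma$, and $k$ is attached to this copy at $i$. Thus $K\subseteq\nu(\L)\subseteq\H$.

(c) Let $w\in\W(\H)\cap\D(\L)$ and $g=\Pi(w)$. Choose $h\in\H$ with $\bar h=\bar g$. By (a), the word $w'=w\circ(h^{-1})$ lies in $\D(\L)$, and so does $(w')^{\pm1}\circ v$ for every $v\in\D(\N)$. Hence $k=\Pi(w')\in K\subseteq\H$, and $g=kh$. Applying (a) to $(k,h)^{\pm1}$ shows that $g\in\H$.

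(d) By (a), every word in $\D(\X)$ lifts to $\D(\L)$. So $\pi$ maps $\nu(\L)$ into $\nu(\X)$, and the formula for $\nu(\L)$ follows from the definitions. Exactness follows from (b). By Lemma~\ref{recog}, $T\in\Syl_p(K)$ and $\bar S\in\Syl_p(\nu(\X))$. Sylow's theorem gives $S$.

(e) Let $h\in\H$ be a preimage of $x$, and put $U=S\cap\pi^{-1}(\bar S_x)$. For $s,s'\in U$, the word $(h^{-1},s,h,h^{-1},s',h)$ lies in $\D(\L)$ by (a). So by (c) and (d), $s\mapsto s^h$ is a homomorphism from $U$ to $\H\cap\pi^{-1}(\bar S)=KS$. Choose $k\in K$ with $(U^h)^k\le S$, and put $\hat x=hk$. Then $U\le S_{\hat x}$. The reverse inclusion follows by applying $\pi$.
\end{proof}

Fix lifts $\hat x$ as in (e). They play the role of Chermak's $\uparrow$-maximal elements \cite[\S4]{Ch}. For $v\in\W(\X)$, let $\hat v$ be the word of lifts. Write $w\sim w'$ if $c_w=c_{w'}$ as partial maps and, for all words $a,b$, we have $a\circ w\circ b\in\D(\L)$ exactly when $a\circ w'\circ b\in\D(\L)$. This relation is compatible with concatenation.

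\begin{lemma}\label{nf}
\begin{enumerate}
\item[(a)] Let $f\in\pi^{-1}(x)$ and $h=\hat x$. Then $n=fh^{-1}$ and $m=h^{-1}f$ are defined, and $(n,h)\sim(f)\sim(h,m)$. As $f$ runs through $\pi^{-1}(x)$, both $n$ and $m$ run through $\N$.
\item[(b)] Every word $w$ satisfies $w\sim u\circ\hat v\sim\hat v\circ u'$, where $v=\bar w$ and $u,u'\in\W(\N)$.
\item[(c)] Let $u\in\W(\N)$ and $v\in\W(\X)$. Then $S_{u\circ\hat v}=S_u\cap\pi^{-1}(\bar S_v)$. Moreover, $u\circ\hat v\in\D(\L)$ if and only if $u\in\D(\N)$ and $v\in\D(\X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{ext}(a), $n$ and $m$ are defined, and so are $n'h$ and $hn'$ for all $n'\in\N$. This gives the last assertion.

If $a\circ(h,m)\circ b\in\D(\L)$, then $a\circ(f)\circ b\in\D(\L)$. For the converse, attach $h$ at the initial vertex of the edge $f$; in the image this duplicates the terminal vertex. By Lemma~\ref{nuc}(b), $c_hc_m$ is a restriction of $c_f$. If $s\in S_f$, then $\bar s\in\bar S_x$, so $s\in S_h$ and $s^h\in S_{(h^{-1},f)}\le S_m$. Hence $(f)\sim(h,m)$.

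The group $S_{h^{-1}}=(S_h)^h$ contains $T$ and has image $\bar S_{x^{-1}}$. So the same argument gives $(f^{-1})\sim(h^{-1},n^{-1})$, and thus $(f)\sim(n,h)$.

(b) Apply (a) repeatedly.

(c) The map $c_u$ sends each $s\in S_u$ into $sT$, and $S_{\hat v}=S\cap\pi^{-1}(\bar S_v)$ by the choice of the lifts. This gives the formula. The last assertion follows from Lemma~\ref{ext}(a).
\end{proof}

\section{The locality criterion}\label{sA}

\begin{proof}[Proof of Theorem~\ref{A}]
For $u\in\W(\N)$ we have $S_u\cap T=T_u$. So $u\in\D(\N)$ if and only if $S_u\cap T\in\Gamma$. By Lemma~\ref{nuc}(a), each $P^\circ$ is itself of the form $S_u$.

It follows that, for $R\in\Gamma$, we have $R^\circ=S_u$ with $u\in\D(\N)$. Conversely, if $u\in\D(\N)$, then $T_u\in\Gamma$ and $(T_u)^\circ\le S_u$. By Lemma~\ref{nf}, the groups $S_w$ with $w\in\D(\L)$ are exactly the groups $S_u\cap\pi^{-1}(\bar S_v)$ with $u\in\D(\N)$ and $v\in\D(\X)$. This proves the formula for $\Dmin(\L)$.

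By the same lemma, $P\in\Dmax(\L)$ if and only if $P\le S_u$ and $\bar P\le\bar S_v$ together imply $u\in\D(\N)$ and $v\in\D(\X)$. Either word may be empty, so this splits into two conditions. The condition on $v$ says that $\bar P\in\Dmax(\X)$. The condition on $u$ says that $P^\circ\cap T\in\Gamma$.

Finally, the group $P=R^\circ\cap\pi^{-1}(Q)$ contains $R$ and has image $B_R\cap Q$. So it lies in $\Dmax(\L)$ if and only if $B_R\cap Q\in\Dmax(\X)$. Thus \eqref{dag} is equivalent to $\Dmin(\L)\subseteq\Dmax(\L)$, and Lemma~\ref{recog} completes the proof.
\end{proof}

We now justify the description of $R^\circ$ given in the introduction. By Lemma~\ref{nuc}(a), $s\in S_n$ if and only if $sns^{-1}\in nT$. So $S_n$ is the stabilizer of the point $nT$. If $R\in\Gamma$ and $R\le S_u$, then $u\in\D(\N)$, so $S_u$ is an intersection of such stabilizers by Lemma~\ref{nuc}(b). Hence $R^\circ$ is the intersection of the point stabilizers that contain $R$.

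In the setting of \cite{GH1}, the group $C_{\bar S}(\N)$ acts trivially on $\N/T$, so it lies in every $B_R$. Since $\Dmin(\X)\subseteq\bar\Delta\subseteq\Dmax(\X)$, condition \eqref{star} implies \eqref{dag}.

\begin{proof}[Proof of Corollary~\ref{B}]
We claim that $B$ is strongly $\bF$-closed, and that $B\le B_R$ for all $R\in\Gamma$, with equality for some $R$. Granting this, \eqref{dag} says that $Q\cap B\in\Dmax(\X)$ for all $Q\in\Dmin(\X)$. This holds if $\Delta'$ exists. Conversely, if it holds, then $\Delta'=\{Q\le\bar S:Q\cap B\in\Dmax(\X)\}$ is an object set by Lemma~\ref{recog}, and it has the required property.

(a) Here $K=\N$, so $\H=\L$. By Lemma~\ref{ext}(a), conjugation defines a homomorphism $\L\to\Aut(\N)$, and hence a homomorphism $\X\to\Out(\N/O_p(\N))$. So $B$ is strongly closed. The conclusion does not depend on $\Gamma$, so we may let $\Gamma$ consist of all subgroups of $T$. The smallest $B_R$ is then $B_1$, the image of $1^\circ=O_p(\N S)$.

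To see that $B_1=B$, factor $O_p(\N)$ out of the group $\N S$. Then $O_p(\N S)$ centralizes $\N$, and $C_{\N S}(\N)$ is an extension of a $p$-group by the central $p'$-group $Z(\N)$. So $C_{\N S}(\N)=Z(\N)\times O_p(\N S)$. The image of this group in $\bar S$ is $B$.

(b) Again $B$ is strongly closed. Let $T_0$ be the Sylow subgroup of $\M$. Then $T=T_0^\Omega$, and $\Gamma$ consists of the overgroups of products of objects \cite{He1}. Since $B$ acts trivially on $\N$, it lies in every $B_R$.

Choose $m\in\M\setminus T_0$, and put $R=((T_0)_m)^\Omega\in\Gamma$. For each $\omega\in\Omega$, the group $R$ fixes the point of $(\M/T_0)^\Omega$ with entry $mT_0$ at $\omega$ and $T_0$ elsewhere. An element of $S$ fixing this point must fix $\omega$. Hence $B_R\le B$.
\end{proof}

\begin{example}\label{two}
Write $\L_\Delta(G)$ for the locality of a finite group $G$ with object set $\Delta$ \cite[2.10]{Ch}. Let $p=3$ and $F=(C_7\rtimes C_3)^4$, with nonabelian factors and Sylow subgroup $\bar S=\mathbb F_3^4$. Let $\bar\Delta$ consist of the overgroups of $Q_1=\langle e_1,e_2\rangle$ and those of $Q_2=\langle e_3,e_4\rangle$. Put $\X=\L_{\bar\Delta}(F)$. The groups $\bar S_v$ are exactly the coordinate subspaces. So $\Dmin(\X)=\bar\Delta$, and $\Dmax(\X)$ consists of the subspaces whose support contains $\{1,2\}$ or $\{3,4\}$.

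Let $H=\mathbb F_7^2\rtimes\langle 2I\rangle$, and let $T=T_1\times T_2$ be the evident Sylow $3$-subgroup of $H\times H$. Put $\Gamma=\{T_1,T_2,T\}$ and $\N=\L_\Gamma(H\times H)$. The linear forms
\[
\lambda_1=x_1+x_2+x_3+x_4,\qquad\lambda_2=x_1-x_2+x_3-x_4
\]
define homomorphisms $F\to\bar S\to\mathbb F_3$. Let $A_1,A_2$ be their kernels in $\bar S$. Let $x\in\X$ act on the $i$-th factor $H$ by the matrix $\operatorname{diag}(2^{\lambda_i(x)},1)$.

The set $\N/T$ consists of two copies of $\mathbb F_7^2$ glued at $0$. The fixed point set of $T_1$ is the second copy, whose pointwise stabilizer is $A_2\times T_1$. So $B_{T_1}=A_2$. Likewise $B_{T_2}=A_1$ and $B_T=\bar S$. Each $A_i\cap Q_j$ has the same support as $Q_j$. Hence \eqref{dag} holds, and $\X\ltimes\N$ is a locality.

However, $C_{\bar S}(\N)=A_1\cap A_2$ meets $Q_1$ trivially. Every object set of $\X$ contains $Q_1$, and none contains $1$. So \eqref{star} fails for every object set. This also shows that the groups $B_R$ in \eqref{dag} cannot be replaced by their intersection.
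\end{example}

\section{The saturation criterion}

From now on $\N$ is cr-complete. Call a subgroup \emph{good} if it is fully automized and receptive, in $\F$ unless another system is named. A fusion system is saturated when every conjugacy class has a good member. In a class with a good member, the receptive members are the fully centralized ones, and the good members are the fully normalized ones. Moreover, if $P$ is good and $P'$ is conjugate to $P$, then some morphism $N_S(P')\to N_S(P)$ maps $P'$ onto $P$ \cite[Lemma I.2.6]{AKO}.

We use two further published results.
\begin{itemize}
\item[(K)] Let $(\L',\Delta',S')$ be a locality with a partial normal subgroup $\N'$ such that $\Gamma'=\{P\cap\N':P\in\Delta'\}\subseteq\Delta'$. If $(\N',\Gamma',S'\cap\N')$ is cr-complete, then $\F_{S'}(\L')$ is saturated, and the fusion system of $\N'$ is normal in it \cite[\S1.2]{GH2}.
\item[(P)] In a saturated fusion system over $U$, the fully normalized members of a conjugacy class fall into a number of $U$-classes that is prime to $p$ \cite[Proposition 1.16]{B2}.
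\end{itemize}
We also use two elementary observations. As usual, for an isomorphism $\phi\colon P'\to P$ we put $N_\phi=\{s\in N_S(P'):\phi^{-1}c_s\phi\in\Aut_S(P)\}$.
\begin{itemize}
\item[(S)] If $D\in\Syl_p(G)$, $L\trianglelefteq G$, and $X$ is a $p$-subgroup of $DL$, then $X^\kappa\le D$ for some $\kappa\in L$.
\item[(E)] If $\phi=\beta|_{P'}\psi$, where the morphism $\beta$ is defined on $N_\phi$, then $N_\phi\beta\le N_\psi$. So $\phi$ extends to $N_\phi$ if $\psi$ extends to $N_\phi\beta$.
\end{itemize}

\subsection{The structure of $\F$}
An \emph{$\N$-morphism} is a restriction of $c_u$ with $u\in\W(\N)$. It induces the identity modulo $T$. Write $\Aut_\N(P)$ for the group of $\N$-automorphisms of $P$. Lemma~\ref{nf} gives the following.
\begin{itemize}
\item[(F1)] Every $\phi\in\Hom_\F(P,S)$ has the form $\alpha|_P\psi$, where $\alpha\in\Hom_\F(PT,S)$ and $\psi$ is an $\N$-morphism. Here $(PT)\alpha=(P\phi)T$.
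\item[(F2)] Let $T\le U$ and $\alpha\in\Hom_\F(U,S)$. If $\psi$ is an $\N$-morphism between subgroups of $U$, then $\alpha^{-1}\psi\alpha$ is an $\N$-morphism.
\item[(F3)] The group $T$ is strongly closed, and morphisms of $\F$ induce morphisms of $\bF$. For $T\le U$, every $\bF$-morphism $\bar U\to\bar S$ lifts to $\Hom_\F(U,S)$.
\end{itemize}
In particular, $\Aut_\N(P)\trianglelefteq\Aut_\F(P)$.

By (F2), $c_{\hat x}|_T\in\Aut(\E)$. Define $\rho(x)$ to be its class in $\Out(\E)$. By Lemma~\ref{nf}(a), every $f\in\pi^{-1}(x)$ with $T\le S_f$ gives the same class. Taking $f=\Pi(\hat v)$ for $v\in\D(\X)$ shows that $\rho$ is a homomorphism.

\begin{lemma}\label{EU}
For $T\le U\le S$, the subsystem $\E_U=\F_U(\pi^{-1}(\bar U))$ is saturated, and $\E\trianglelefteq\E_U$. Its morphisms are the $\N$-morphisms between subgroups of $U$, followed by conjugation by elements of $U$.
\end{lemma}

\begin{proof}
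The partial group $\pi^{-1}(\bar U)$ is an extension of the group $\bar U$ by $\N$. We may take $U$ in the role of $S$ and choose the lifts in $U$. So Lemma~\ref{nf} describes the morphisms.

The object set $\Gamma'=\Dmax(\N)$ contains $\Gamma$. It is $U$-invariant, since $U$ acts on $\N$ by automorphisms preserving $T$. Also $\Dmax(\bar U)$ contains every subgroup of $\bar U$. By Theorem~\ref{A}, $\pi^{-1}(\bar U)$ is a locality with object set $\{P\le U:P\cap T\in\Gamma'\}$. Now apply (K).
\end{proof}

\subsection{Reduction to overgroups of $T$}

\begin{prop}\label{red}
If $T\le U\le S$ and $U$ is good, then every $P$ with $PT=U$ is $\F$-conjugate to a good subgroup.
\end{prop}

\begin{proof}
\emph{Choice of $P$.} Let $[P]$ be the set of images of $P$ under $\N$-morphisms. Since $PT=U$, this is also the $\E_U$-class of $P$. By (F2), the group $A=\Aut_\F(U)$ permutes such classes. Let $A_P$ be the stabilizer of $[P]$, and put $V=\{s\in N_S(U):c_s|_U\in A_P\}$. Since $U$ is fully automized, we may replace $P$ by an $A$-conjugate so that
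\[
\Aut_V(U)\in\Syl_p(A_P).
\]
Now $[P]$ is also an $\E_V$-class. Choose $P$ within it to be good in $\E_V$. Note that $N_S(P)\le V$. We claim that
\begin{equation}\label{cover}
V=N_S(P)T .
\end{equation}
We use (P) as in \cite{O}. The $p$-group $V$ permutes the $U$-classes of fully $\E_U$-normalized members of $[P]$, so it fixes the class of some $P_1$. Then $V=N_V(P_1)U=N_V(P_1)T$. There is an $\E_V$-morphism $N_V(P_1)\to N_V(P)$. By Lemma~\ref{EU}, its image again maps onto $V/T$. This proves \eqref{cover}.

\emph{$P$ is fully automized.} For $\alpha\in A_P$, choose an $\N$-isomorphism $\psi\colon P\alpha\to P$, and let $\tau(\alpha)$ be the class of $\alpha|_P\psi$. By (F2), this defines a homomorphism
\[
\tau\colon A_P\to\Aut_\F(P)/\Aut_\N(P).
\]
It is onto by (F1). By \eqref{cover}, the Sylow subgroup $\tau(\Aut_V(U))$ is the image of $\Aut_S(P)$. Also $\Aut_S(P)=\Aut_V(P)$ is a Sylow subgroup of $\Aut_{\E_V}(P)$, so it contains a Sylow subgroup of the normal subgroup $\Aut_\N(P)$. Hence $\Aut_S(P)\in\Syl_p(\Aut_\F(P))$.

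\emph{$P$ is receptive.} Let $\phi\colon P'\to P$ be an $\F$-isomorphism. Put $W=N_\phi$ and $U'=P'T$, and write $\phi=\alpha|_{P'}\psi$ as in (F1), so that $U'\alpha=U$. For $s\in W$, the automorphism $\alpha^{-1}c_s\alpha$ of $U$ normalizes $P'\alpha\in[P]$. So it lies in $A_P$. By (F2), its image under $\tau$ is the class of $\phi^{-1}c_s\phi\in\Aut_S(P)$. Thus
\[
\Aut_W(U')^\alpha\le\Aut_V(U)\ker\tau .
\]
By (S), there is $\kappa\in\ker\tau$ with $\Aut_W(U')^{\alpha\kappa}\le\Aut_V(U)$.

The restriction of $\kappa$ to $P$ is an $\N$-morphism. By (F2), so is its restriction to any member of $[P]$. We may therefore replace $\alpha$ by $\alpha\kappa$ and adjust $\psi$. Since $U$ is receptive, $\alpha$ now extends to a morphism $\beta$ on $WU'$, and $W\beta\le V$. As $P$ is receptive in $\E_V$ and $\Aut_V(P)=\Aut_S(P)$, the map $\psi$ extends to $V\cap N_\psi$. By (E), $\phi$ extends to $W$.
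\end{proof}

\subsection{Overgroups of $T$}
In this subsection, assume that $\bF$ is saturated. Let $Q$ be fully $\bF$-normalized, with preimage $U$ in $S$. Put
\[
M=N_S(U),\qquad A=\Aut_\F(U),\qquad Y=\Aut_\N(U).
\]
Let $Z\le A$ consist of the automorphisms that are trivial on $T$ and on $U/T$. It is a normal $p$-subgroup of $A$. Since $U\trianglelefteq M$, the subgroup $U$ is good in $\E_M$.

By (F3) and the saturation of $\bF$, for each $\F$-conjugate $U'$ of $U$ there is a morphism
\[
\chi_{U'}\colon N_S(U')\to M\quad\text{with }U'\chi_{U'}=U .
\]
We take $\chi_U$ to be the identity. By (E), the group $U$ is receptive as soon as each $\phi\in A$ extends to $N_\phi$.

By Lemma~\ref{nf}, the rule $\theta(\alpha)=(\bar\alpha,[\alpha|_T])$ defines an epimorphism $\theta\colon A\to G_Q$. For $s\in M$ we have $\theta(c_s|_U)=\iota(\bar s)$.

\begin{lemma}\label{ker}
$\ker\theta=YZ$.
\end{lemma}

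\begin{proof}
Clearly $YZ\le\ker\theta$. Let $\alpha\in\ker\theta$. Then $\alpha|_T$ lies in $\Aut_\E(T)$ and normalizes $\Aut_U(T)$. Since $T$ is receptive in $\E_U$, the map $\alpha|_T$ extends to some $yc_s$ with $y\in Y$ and $s\in U$. Now $c_s|_T$ is a $p$-element of $\Aut_\E(T)$, so it equals $c_t|_T$ for some $t\in T$. The element $yc_t\in Y$ agrees with $\alpha$ on $T$ and on $U/T$.
\end{proof}

\begin{lemma}\label{obj}
If $Q\in\bar\Delta$, then $U$ is good.
\end{lemma}

\begin{proof}
Let $H=\{h\in\H:U\le S_h,\ U^h=U\}$. Its image lies in the group $N_\X(Q)$. By Lemmas~\ref{ext}(a),(c) and \ref{nuc}(b), $H$ is a subgroup of $\L$ containing $M$. The kernel of $H\to N_\X(Q)$ lies in $K$, so $|H|_p\le|T|\,|N_{\bar S}(Q)|=|M|$. Thus $M\in\Syl_p(H)$.

Every element of $A$ is a restriction of some $c_uc_{\hat v}$. The letters of $u$ normalize $T$ and $U$. They lie in $N_\N(T)\le K$, and hence in $H$. Also $Q\le\bar S_v$, so $\hat v\in\D(\L)$ and $\Pi(\hat v)\in H$. Hence $A=\Aut_H(U)$. As $U$ is good in the saturated subsystem $\F_M(H)$, it is fully automized in $\F$, and each $\phi\in A$ extends to $N_\phi$.
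\end{proof}

\begin{lemma}\label{crit}
If $Q$ is $\rho$-critical, then $U$ is good if and only if {\rm(C1)--(C3)} hold.
\end{lemma}

\begin{proof}
Suppose that $U$ is good. Applying $\theta$ to $\Aut_S(U)\in\Syl_p(A)$ gives (C1). Also $Z\le\Aut_S(U)$. If $c_s|_U\in Z$, then $\iota(\bar s)=1$, so $s\in U$ because $Q$ is $\rho$-critical. This gives (C3).

For (C2), write $g=\theta(\phi)$, and let $W$ be the preimage of $N_g$ in $S$. Then $\Aut_W(U)^\phi\le\Aut_S(U)\ker\theta$. By (S), we may choose $\phi$ so that $W\le N_\phi$. Then $\phi$ extends to $W$. The extension is a restriction of some $c_uc_{\hat v}$, and this word $v$ is as required.

Conversely, assume (C1)--(C3). By Lemma~\ref{ker} and (C3), $\ker\theta$ is a normal subgroup of $\Aut_{\E_M}(U)$. So $\Aut_S(U)$ contains a Sylow subgroup of $\ker\theta$. By (C1), $U$ is fully automized.

Let $\phi\in A$, and choose $v$ as in (C2) for $g=\theta(\phi)$. The image of $N_\phi$ lies in $N_g$, so $\beta=c_{\hat v}$ is defined on $N_\phi$. We have $\phi=\beta|_U\psi$ with $\psi\in\ker\theta$. The map $\psi$ extends to $N_\psi$ in $\E_M$, so (E) applies.
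\end{proof}

The next proof adapts \cite[Lemmas 2.4 and 2.5]{B1}, working modulo $Y$.

\begin{lemma}\label{noncrit}
Suppose that $Q\notin\bar\Delta$ and that $Q$ is not $\rho$-critical. Suppose also that every overgroup of $T$ of order greater than $|U|$ is conjugate to a good subgroup. Then $U$ is good.
\end{lemma}

\begin{proof}
Put $J=\theta^{-1}(O_p(G_Q))\trianglelefteq A$. By Lemma~\ref{ker}, $J/Y$ is a $p$-group. Put $U^*=\{s\in M:c_s|_U\in J\}$. Then $U<U^*\trianglelefteq M$, since $Q$ is not $\rho$-critical.

A \emph{$U$-morphism} is an $\F$-morphism $W\to M$ that maps $U$ onto itself, where $U<W\le M$. If $U^*\le W$, then such a morphism also maps $U^*$ onto itself. Let $A(W)$ be the stabilizer of $U$ in $\Aut_\F(W)$. Let $J(W)$ and $Y(W)$ be the preimages of $J$ and $Y$ under the restriction map $A(W)\to A$. Let $A^*$ be the image of $A(U^*)$ in $A$. Call $W$ \emph{well placed} if it is receptive and $\Aut_M(W)\in\Syl_p(A(W))$.

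\emph{Step 1: $A$ is generated by $Y$ and the restrictions of $U$-morphisms.}
Write an element of $A$ as a restriction of $y\,c_{\hat x_1}\cdots c_{\hat x_k}$, with $y\in Y$. Put $U_0=U$ and $U_i=U_{i-1}^{\hat x_i}$, so that $U_k=U$. Since $\bar U_{i-1}\notin\bar\Delta$ and $\bar S_{x_i}\in\bar\Delta$, the group $U_{i-1}$ is proper in $S_{\hat x_i}$. So it is proper in its normalizer $W_i$ in that group. Then $\chi_{U_{i-1}}^{-1}c_{\hat x_i}\chi_{U_i}$ is a $U$-morphism on $W_i\chi_{U_{i-1}}$. On $U$, these morphisms compose to $c_{\hat x_1}\cdots c_{\hat x_k}$.

\emph{Step 2: each $W$ with $U<W\le M$ is mapped onto a well placed subgroup by some $U$-morphism.}
Choose an isomorphism $\eta\colon W\to W'$ with $W'$ good. After composing with an element of $\Aut_\F(W')$, we may assume that $\Aut_S(W')$ contains a Sylow subgroup of $A(W)^\eta$. With $U'=U\eta$, this Sylow subgroup is $\Aut_{N_S(U')}(W')$.

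Put $W''=W'\chi_{U'}$. Then $\Aut_M(W'')\in\Syl_p(A(W''))$. Since $C_S(W')\le N_S(U')$, we have $|C_S(W'')|\ge|C_S(W')|$. So $W''$ is fully centralized, and hence receptive. This proves Step~2. In particular, $U^*$ is well placed.

\emph{Step 3: $A=A^*Y$.}
By Step~1, it suffices to show that $\alpha|_U\in A^*Y$ for every $U$-morphism $\alpha\colon W\to M$. We use downward induction on $|W|$. By Step~2, $\alpha=\alpha_1\alpha_2^{-1}$ for two $U$-morphisms onto a well placed subgroup. So we may assume that $W'=W\alpha$ is well placed.

If $U^*\le W$, then $\alpha|_U\in A^*$. Otherwise $X=N_{U^*}(W)$ is not contained in $W$, because $W$ is proper in the $p$-group $U^*W$. Since $J(W')/Y(W')$ is a normal $p$-subgroup of $A(W')/Y(W')$, we have
\[
\Aut_X(W)^\alpha\le J(W')\le\Aut_M(W')\,Y(W').
\]
By (S) and receptivity, there is $\kappa\in Y(W')$ such that $\alpha\kappa$ extends to $WX$. The extension is a $U$-morphism. By induction, $(\alpha\kappa)|_U\in A^*Y$. Hence $\alpha|_U\in A^*Y$.

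\emph{Step 4: $U$ is good.}
Since $U^*$ is well placed, $\Aut_S(U)\in\Syl_p(A^*)$. Since $U$ is good in $\E_M$, the group $\Aut_S(U)$ contains a Sylow subgroup of $Y$. By Step~3, $U$ is fully automized.

Let $\phi\in A$ and $W=N_\phi$. Write $\phi=\beta|_U\,y$ with $\beta\in A(U^*)$ and $y\in Y$. Then $\Aut_W(U)^\beta\le\Aut_M(U)Y$, and therefore
\[
\Aut_W(U^*)^\beta\le\Aut_M(U^*)\,Y(U^*).
\]
By (S), we may multiply $\beta$ by an element of $Y(U^*)$, and adjust $y$, so that $W\le N_\beta$. Then $\beta$ extends to $WU^*$. As $y$ extends to $N_y$ in $\E_M$, observation (E) shows that $\phi$ extends to $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The implication (i)$\Rightarrow$(ii) is \cite[Theorem I.5.5]{AKO}.

Assume (ii). By (F3), $\bF=N_\F(T)/T$, which is saturated \cite[\S II.5]{AKO}. The systems $\F$ and $N_\F(T)$ have the same morphisms on overgroups of $T$. If $Q$ is fully normalized, then so is its preimage $U$, which is therefore good. Lemma~\ref{crit} gives (iii).

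Assume (iii). By (F3), each overgroup of $T$ is conjugate to the preimage of a fully $\bF$-normalized subgroup. By downward induction on the order, Lemmas~\ref{obj}, \ref{crit} and \ref{noncrit} show that all these preimages are good. So every $P\le S$ has a conjugate $P'$ with $P'T$ good. Proposition~\ref{red} gives (i).

Finally, $\F/T=\bF$ by (F3). Properties (F1)--(F3) give the Frattini, invariance and strong closure conditions in the definition of a normal subsystem \cite[Definition I.6.1]{AKO}. The extension condition holds already in $\E_S$, by Lemma~\ref{EU}. So $\E\trianglelefteq\F$.
\end{proof}

\section{Proof of Corollary~\ref{D}}

By Theorem~\ref{C}, it suffices to show that every $\rho$-critical $Q$ lies in $\bar\Delta$. Such a $Q$ is fully normalized, hence fully centralized, and
\begin{equation}\label{cent}
C_{\bar S_0}(Q)=\ker\iota\le Z(Q).
\end{equation}
This proves (a).

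In cases (b) and (c), we first show that $Q$ is \emph{subcentric}. This means that $N_{\bF}(Q)$ is constrained, or equivalently that $\mathcal C=C_{\bF}(Q)$ is constrained \cite[Lemma 3.1]{He2}.

For (b), call a saturated fusion system $p$-soluble if repeatedly factoring out $O_p$ leads to the trivial system. Fusion systems of $p$-solvable groups are $p$-soluble, saturated subsystems of $p$-soluble systems are $p$-soluble, and $p$-soluble systems are constrained \cite{Cr}. By \eqref{cent}, the group $Z_0=C_{\bar S_0}(Q)$ is central in $\mathcal C$. Since $\rho(sc_v)=\rho(s)^{\rho(v)}$, the map $\rho$ identifies $\mathcal C/Z_0$ with a saturated subsystem of the fusion system of $\langle\rho(\X)\rangle$. So $\mathcal C/Z_0$ is $p$-soluble. Hence $\mathcal C$ is $p$-soluble, and therefore constrained.

For (c), we use three results of \cite{A}. The layer of a saturated fusion system centralizes its $O_p$; a saturated system with trivial layer is constrained; and $E(N_{\bF}(Q))\subseteq E(\bF)$, by E-balance. Thus the Sylow subgroup of $E(N_{\bF}(Q))$ lies in $C_{\bar S_0}(Q)$, and it is abelian by \eqref{cent}. Components have nonabelian Sylow subgroups. So this layer is trivial, and $N_{\bF}(Q)$ is constrained.

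In both cases, $\X$ is the restriction of a linking locality $\X^+$ over $\bF$ whose objects are all the subcentric subgroups. The inclusion $\mathcal T\subseteq\mathcal T^+$ of their transporter categories induces a homotopy equivalence of nerves (\cite[Theorem 7.2]{He2}; see also \cite[Proposition 4.7]{OV}).

A morphism $x\colon P\to P'$ of $\mathcal T$, together with the inclusions of $P$ and $P'$ in $\bar S$, gives a loop at $\bar S$. Its class depends only on $x$. This defines a homomorphism $\X\to\pi_1(|\mathcal T|)$, and there is a compatible one for $\X^+$. The map $\rho$ is a functor from $\mathcal T$ to a group and is trivial on inclusions, so it factors through $\pi_1(|\mathcal T|)\cong\pi_1(|\mathcal T^+|)$. Hence $\rho$ extends to a homomorphism $\rho^+\colon\X^+\to\Out(\E)$.

The group $L=N_{\X^+}(Q)$ has characteristic $p$ and Sylow subgroup $N_{\bar S}(Q)$. Every word $v$ in the definition of $G_Q$ lies in $\D(\X^+)$, because $Q\le\bar S_v$. So $G_Q$ is contained in the image of the homomorphism $g\mapsto(c_g|_Q,\rho^+(g))$ on $L$. It follows that $\iota(O_p(L))$ is a normal $p$-subgroup of $G_Q$. As $Q$ is $\rho$-critical, $O_p(L)=Q$.

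Therefore $C_L(Q)\le Q$, and $\Out_{\bF}(Q)\cong L/Q$ has no nontrivial normal $p$-subgroup. Thus $Q$ is centric radical, and so $Q\in\bar\Delta$. \qed

\begin{example}\label{bad}
Let $p=2$. Let $P_1,P_2\cong S_4$ be the maximal subgroups of $GL_3(2)$ containing a Sylow $2$-subgroup $\bar S$. Then $\X=P_1\cup P_2$, with $\D(\X)=\W(P_1)\cup\W(P_2)$, is a linking locality with objects $O_2(P_1)$, $O_2(P_2)$ and $\bar S$.

The kernel $F$ of $P_1*_{\bar S}P_2\to GL_3(2)$ is a nontrivial free group of finite rank. Put $G=(P_1*_{\bar S}P_2)/F^2$, and let $\X$ act on the $2$-group $\N=\mathbb F_2[G]$ through $G$. By Corollary~\ref{B}(a), $\X\ltimes\N$ is a locality.

For $Q=1$ we have $G_Q\cong G$. The group $O_2(G)=F/F^2$ is nontrivial and meets $\bar S$ trivially. So $Q$ is $\rho$-critical, it is not an object, and (C1) fails. This semidirect product of two linking localities is therefore a locality whose fusion system is not saturated.
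\end{example}

\end{document}
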